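# Nonlinear Stability of Scalar Field Configurations in Orbifolded Extra Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which static scalar configurations in compact extra dimensions survive small perturbations under the full nonlinear field equations. For any number of fields, any smooth potential and any compact internal manifold or global orbifold, a configuration is stable if and only if it has no tachyon and all cubic couplings among its massless modes vanish. For a kink on $S^1/Z_2$ with period function $T(A)$, this means that the kink is nodeless and that either $dT/dA>0$ or $dT/dA=d^2T/dA^2=0$. The second alternative is invisible to linear theory. We give examples of stable kinks that are not local minima of the energy.

## I. Introduction

A bulk scalar field may acquire a static profile along a compact extra dimension, and such profiles are used to localize fermions and generate flavor hierarchies [1]. A profile can serve as a vacuum only if small disturbances of it remain small.

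Toharia and Trodden [2] studied this question for one odd scalar on a flat $S^1/Z_2$ orbifold. They showed that kinks with nodes have a tachyon, and that the lightest squared mass of a nodeless kink has the sign of $dT/dA$. Here $T$ is the period of the solution of amplitude $A$, known in bifurcation theory as the time map [3]. Later work added warping and further fields [4], still at the linearized level.

A linear analysis cannot decide stability when a mode is massless. This happens whenever $dT/dA=0$, and at every radius if a continuous symmetry is broken. The massless modes decay only as $1/t$, and they couple without derivatives to an infinite Kaluza–Klein tower.

Several nonlinear results bear on this problem. When all modes are massive, small solutions can be controlled by Klainerman's method [5], as was done for waveguides in [6]. On $\mathbb R^{1,3}\times S^1$ with a zero mode, Huneau and Stingo [7] treated derivative interactions. Finite systems of massless and massive fields were studied in [8,9]. The closest work is that of Dong and Wyatt [10], who proved stability for one massless field $u$ and one massive field $v$ with non-derivative couplings $uv$. They also stated, without proof, an extension to all non-derivative quadratic terms except $u^2$ in the massless equation. For a single field, John [11] showed that this last term causes blow-up.

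In this paper we obtain a necessary and sufficient condition. Sufficiency is proved for the whole tower, any number of massless modes and an arbitrary potential. Necessity is proved although coupling to the tower destroys the positivity on which John's argument rests. We then express the condition for kinks through $T(A)$. As in [2], the fields are classical and gravity is neglected.

## II. General Scalar Potential

### A. Static Solutions and Their Perturbations

Let $K$ be a closed Riemannian manifold and $V$ a smooth function on $\mathbb R^n$. A finite group $\Gamma$, possibly trivial, acts on $K$ by isometries and on $\mathbb R^n$ by orthogonal maps preserving $V$. We consider equivariant solutions $\phi(t,x,y)$, with $x\in\mathbb R^3$ and $y\in K$, of

$$\Box\phi-\Delta_K\phi+\nabla V(\phi)=0,\qquad \Box=\partial_t^2-\Delta_x .$$

The model of [2] has $n=1$, $V$ even, $K$ a circle of radius $R$, and $\phi$ odd in $y$.

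Given a smooth static solution $\phi_0(y)$, the perturbation $\eta=\phi-\phi_0$ obeys

$$\Box\eta+H\eta=\mathcal N(\eta)=B(\eta,\eta)+O(\eta^3),\tag{1}$$

where

$$H=-\Delta_K+V''(\phi_0),\qquad B(f,g)=-\tfrac12V'''(\phi_0)(f,g,\cdot).$$

Write $\langle\cdot,\cdot\rangle$ for the $L^2(K)$ product. The form $\langle f,B(g,h)\rangle$ is totally symmetric, and $H$ has discrete spectrum. Let $P$ project onto $\ker H$, and set $Q=1-P$ and $G=H^{-1}Q$. The condition that will decide stability is

$$H\ge0\quad\text{and}\quad PB(\psi_1,\psi_2)=0\ \text{ for all }\psi_1,\psi_2\in\ker H.\tag{2}$$

Let $X^j$ be the Sobolev space of order $j$ of equivariant functions on $K$, and fix an integer $m>\frac12\dim K$. Then $X^m$ controls the supremum norm, and $\mathcal N$ is a smooth map of $X^m$ to itself. We use the standard local theory: smooth solutions of (1) exist locally, are unique, propagate with speed at most one, and continue as long as they remain bounded. The notation $\lesssim$ hides constants independent of the perturbation.

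### B. Two Notions of Stability

Inside the future light cone put $\tau=\sqrt{t^2-|x|^2}$ and $t=\tau\cosh\rho$. The hyperboloid $\Sigma=\{\tau=1\}$ is a copy of hyperbolic three-space. Let $Z^I$ denote a product of $|I|$ Lorentz generators. We measure smooth, compactly supported data on $\Sigma$ by

$$\varepsilon=\sum_{|I|\le7}\sup_\Sigma\,t^{3/2}\left(\|Z^I\eta\|_{X^{m+1}}+\|Z^I\partial_\tau\eta\|_{X^{m+1}}\right).\tag{3}$$

We call $\phi_0$ *stable* if, for every $\delta>0$, all data with small enough $\varepsilon$ give a solution with $\sup|\eta|\le\delta$ throughout $\tau\ge1$. The size of the support is unrestricted.

We call $\phi_0$ *stable against localized perturbations* if, for every $a$ and $\delta$, the same bound holds for $t\ge0$ whenever the Cauchy data at $t=0$ are smooth, supported in $|x|\le a$, and small enough in $C^{m+12}$.

The first notion implies the second. To see this, move the initial time to $t=a+2$ and solve backwards to $t=1$. This induces small, compactly supported data on $\Sigma$, while for $t\ge a+2$ the solution is supported in $\tau>1$.

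## III. Nonlinear Stability of Static Solutions

Fix a smooth function $\chi(x)\ge0$, supported in $|x|\le1$, with $\int\chi=1$.

### A. Instability of Solutions with a Tachyon

We use the usual passage from linear to nonlinear growth [12]. Let $-\kappa^2<0$ be the lowest eigenvalue of $H$, with eigenfunction $\psi$. Take $\eta=0$ and $\partial_t\eta=\alpha\chi\psi$ at $t=0$. The linearized solution is $\alpha b(t,x)\psi$, where

$$\hat b(t,\xi)=\hat\chi(\xi)\,\frac{\sinh\big(t\sqrt{\kappa^2-|\xi|^2}\big)}{\sqrt{\kappa^2-|\xi|^2}}.$$

Put $g(t)=\alpha e^{\kappa t}(1+t)^{-3/2}$. Laplace's method at $\xi=0$ shows that $\alpha b$ and each of its $x$-derivatives are $O(g)$, and that $\alpha b(t,0)\gtrsim g(t)$ for large $t$.

Let $\|\cdot\|_{\rm ul}$ be the supremum, over unit balls in $\mathbb R^3$, of the Sobolev norm of order $m+2$ on the ball times $K$. For small $\eta$ we have $\|\mathcal N(\eta)\|_{\rm ul}\lesssim\|\eta\|_{\rm ul}^2$. The Duhamel propagator over a time $\sigma$ has norm $O(e^{\kappa\sigma})$ on global Sobolev spaces. By finite propagation speed, its norm for $\|\cdot\|_{\rm ul}$ is $O((1+\sigma)^{3/2}e^{\kappa\sigma})$. As long as $\|\eta\|_{\rm ul}\lesssim g$ and $g$ is small, it follows that

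$$\|\eta-\alpha b\psi\|_{\rm ul}\lesssim\int_0^t(1+t-s)^{3/2}e^{\kappa(t-s)}g(s)^2\,ds\lesssim g(t)^2.$$

By continuity this holds until $g$ reaches a small constant $\theta$ independent of $\alpha$. At that time $\sup|\eta|\gtrsim\theta$, however small $\alpha$ is. Thus *a tachyon causes instability against localized perturbations.*

### B. Instability of Solutions with a Massless Cubic Coupling

Now let $H\ge0$, and suppose that the cubic form does not vanish on $\ker H$. Let $\psi$ maximize $\langle\psi,B(\psi,\psi)\rangle$ on the unit sphere of $\ker H$. Then $PB(\psi,\psi)=c\psi$ with $c>0$.

**Any number of massless modes.** Following Kozlov's construction in mechanics [13], we seek an $x$-independent solution

$$\eta\sim\sum_{k\ge2}t^{-k}a_k(\ln t),\qquad a_2=6\psi/c,$$

where the $a_k$ are polynomials with smooth coefficients on $K$. With $D=d/d\ln t$ and $a_0=a_1=0$, the order $t^{-k}$ of (1) reads

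$$(D-k+2)(D-k+1)a_{k-2}+Ha_k=\mathcal N_k(a_2,\dots,a_{k-2}).$$

Its $Q$ component determines $Qa_k$. Its $P$ component holds for $k\le4$ by the choice of $a_2$. For $k\ge3$, the $P$ component at order $k+2$ is

$$(D-k)(D-k-1)Pa_k-2PB(a_2,Pa_k)=\text{a known polynomial}.$$

A finite linear system of this kind, with constant coefficients, always has a polynomial solution. The series therefore exists to all orders.

Truncate it at $k=l+2$ to obtain $\eta_l$, whose residual $\mathcal E_l=\partial_t^2\eta_l+H\eta_l-\mathcal N(\eta_l)$ is $o(t^{-l-2})$. Then $\eta_*=\eta_l+r$ is an exact solution if

$$r(t)=\int_t^\infty\frac{\sin((s-t)\sqrt H)}{\sqrt H}\,\big[\mathcal N(\eta_l+r)-\mathcal N(\eta_l)-\mathcal E_l\big](s)\,ds.$$

Work in the unit ball of the norm $\sup_{t\ge t_1}t^l\|r\|_{X^{m+9}}$. The kernel has norm $O(s-t)$. For large $t_1$, the bracket has Lipschitz constant $Cs^{-2}$ in $r$, with $C$ independent of $l$. Since

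$$\int_t^\infty(s-t)s^{-l-2}\,ds=\frac{t^{-l}}{l(l+1)},$$

the map is a contraction for large $l$, which we take to be at least $10$. The equation also bounds the time derivatives of $r$ by $O(t^{-l})$, at the cost of one $y$-derivative each. Hence

$$\|\partial_t^i\eta_*\|_{X^{m+1}}\lesssim t^{-2-i}\quad(i\le8),\qquad \eta_*(t_1)\ne0.$$

For large $t_*$, take the data induced on $\Sigma$ by $\eta_*(t_1+t_*-t)$, and cut them off smoothly between $t=0.6\,t_*$ and $t=0.7\,t_*$. On their support each $Z$ or $\partial_\tau$ costs a bounded factor, so $\varepsilon\lesssim t_*^{3/2}t_*^{-2}\to0$.

The past light cone of $(t,x)=(t_*,0)$ meets $\Sigma$ in $t\le(t_*^2+1)/2t_*$, where the cutoff equals one. The solution at that point is therefore $\eta_*(t_1)$, independently of $t_*$. By continuous dependence on this compact region, the conclusion survives smoothing the data in $y$. Thus *$\phi_0$ is not stable.*

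**One massless mode.** If $\ker H$ is spanned by $\psi$, data in a fixed ball suffice. Write $\eta=u\psi+v$ with $v=Q\eta$, and suppose that $\sup|\eta|\le\delta$ for all $t\ge0$. In this argument $\|\cdot\|$ is the $L^2(K)$ norm. For small $\delta$, equation (1) gives

$$\Box u\ge\tfrac c2u^2-C\|v\|^2 .$$

The last term has the wrong sign, and we control it by the potential energy density

$$U=\int_K\left[\tfrac12|\nabla_K\eta|^2+V(\phi_0+\eta)-V(\phi_0)-\nabla V(\phi_0)\cdot\eta\right].$$

If $\lambda_1$ is the first positive eigenvalue of $H$, then $U\ge\frac14\lambda_1\|v\|^2-C\delta u^2$. Fixing $\delta$ small enough, we obtain a constant $C_1>0$ such that

$$\Box u\ge\tfrac c4u^2-C_1U.\tag{4}$$

Take $\eta=0$ and $\partial_t\eta=\alpha\chi(x/a)\psi$ at $t=0$. All constants below are independent of $\alpha$ and $a$. We use the test function of Yordanov and Zhang [14],

$$\Psi=e^{-t/a}\,\frac{\sinh(|x|/a)}{|x|/a},$$

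which satisfies $\Box\Psi=0$, $\partial_t\Psi=-\Psi/a$ and $|\nabla_x\Psi|\le\Psi/a$.

The energy density $e=\frac12\|\partial_t\eta\|^2+\frac12\|\nabla_x\eta\|^2+U$ is conserved, with a flux of magnitude at most $e-U$. Therefore $\mathcal G=\int e\Psi\,d^3x$ and $J=\int U\Psi\,d^3x$ obey

$$J\le\mathcal G,\qquad \mathcal G'\le-J/a.$$

It follows that $j(t)=\int_0^tJ$ satisfies $j'\le\mathcal G(0)-j/a$. Hence $j\le a\mathcal G(0)\lesssim\alpha^2a^4$.

Now set $I_1=\int u\Psi\,d^3x$. By (4), $I_1''+2I_1'/a\ge-C_1J$. Since $I_1(0)=0$ and $I_1'(0)\ge\alpha a^3$, we find for small $\alpha a$ that

$$I_1'+2I_1/a\ge\alpha a^3-C\alpha^2a^4\ge\tfrac12\alpha a^3 .$$

So $I_1\ge\alpha a^4/5$ for $t\ge a$. Also $\int_{|x|\le t+a}\Psi^2\lesssim a^3$, and the Cauchy–Schwarz inequality yields $\int u^2\gtrsim\alpha^2a^5$. Energy conservation, on the other hand, gives $\int U\lesssim\alpha^2a^3$.

Fix $a$ large enough that the first term of (4) dominates after integration. For every small $\alpha$, the function $I_0=\int u\,d^3x$ then satisfies

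$$I_0''\ge\frac c8\int u^2\,d^3x\gtrsim\max\left\{\alpha^2a^5,\ \frac{I_0^2}{(t+a)^3}\right\}\qquad(t\ge a).$$

For large $t$, with constants now depending on $\alpha$ and $a$, the first bound gives $I_0\gtrsim t^2$. Two uses of the second give $I_0\gtrsim t^3$ and then $I_0\gtrsim t^5$. But $\sup|\eta|\le\delta$ implies $I_0\lesssim t^3$, a contradiction. Thus *$\phi_0$ is unstable against localized perturbations.*

### C. Stability of the Remaining Solutions

Assume (2). In this subsection $|f|$ denotes the Hilbert norm $\langle(1+H)^mf,f\rangle^{1/2}$ on $X^m$. We combine a normal form [15,16] with the scheme of [9,10], in which a slowly growing energy is supplemented by sharp pointwise bounds.

**Normal form.** Define

$$u=P\eta+2PB(P\eta,G\eta),\qquad v=Q\eta-GB(P\eta,P\eta),\qquad \zeta=u+v .$$

The map $\eta\mapsto\zeta$ is a diffeomorphism near zero in $X^m$. Equation (1) gives $\Box P\eta=P\mathcal N$ and $\Box G\eta=-Q\eta+G\mathcal N$. Using these, the product rule and (2), we find

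$$\begin{aligned}\Box u&=PB(v,v)+4PB(\partial_\mu u,G\partial^\mu v)+P\mathcal R,\\(\Box+H)v&=2QB(u,v)+QB(v,v)-2GB(\partial_\mu u,\partial^\mu u)+Q\mathcal R.\end{aligned}\tag{5}$$

Here $\mathcal R=\mathcal C(\zeta)+\mathcal D(\zeta)(\partial_\mu\zeta,\partial^\mu\zeta)$, where $\mathcal C$ and $\mathcal D$ are smooth near zero in $X^m$, $\mathcal C$ vanishes to third order, and $\mathcal D(0)=0$.

**Hyperbolic variables.** As in [17], we regard the fields as functions of $\tau$ and a point of $\Sigma$. Let $\nabla$ and $\Delta$ be the gradient and Laplacian of $\Sigma$, so that $\Box=\partial_\tau^2+3\tau^{-1}\partial_\tau-\tau^{-2}\Delta$. With $w=\tau u$, $z=\tau^{3/2}v$ and $s=\ln\tau$, the system (5) becomes

$$\partial_s^2w-(\Delta+1)w=F,\tag{6}$$

$$\partial_\tau^2z+Hz-\tau^{-2}(\Delta+\tfrac34)z=2\tau^{-1}QB(w,z)+f,\tag{7}$$

where

$$F=PB(z,z)+\tau^3P\mathcal C(\zeta)+\tau^3P\big[4B(\partial_\mu u,G\partial^\mu v)+\mathcal D(\zeta)(\partial_\mu\zeta,\partial^\mu\zeta)\big],$$

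$$f=\tau^{3/2}\big[QB(v,v)-2GB(\partial_\mu u,\partial^\mu u)+Q\mathcal R\big].$$

The fields have compact support at each $\tau$. The generators $Z$ are Killing fields of $\Sigma$. They commute with the left sides of (6) and (7), and obey the product rule on contracted derivatives.

Write $\|\cdot\|$ for the norm of $L^2(\Sigma;X^m)$, and $\|h\|_k=\sum_{|I|\le k}\|Z^Ih\|$. We need the following inequalities on $\Sigma$:

$$\|h\|\le\|\nabla h\|,\qquad|\nabla h|\lesssim\sum_Z|Zh|,\qquad\cosh\rho\,|h|\lesssim\|h\|_2,\tag{8}$$

$$\Big\|\prod_{i=1}^r|Z^{I_i}h|\Big\|\lesssim(\sup|h|)^{r-1}\|h\|_6\qquad\Big(\sum_i|I_i|\le6\Big).\tag{9}$$

The first is the spectral gap of hyperbolic three-space. In the coordinates $x$ on $\Sigma$, the boosts are $t\,\partial/\partial x^i$ and the volume element is $d^3x/t$. This gives the second, and the third follows from the flat Sobolev inequality on a ball of radius $t/2$.

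For (9) we use Hamilton's interpolation argument [18]. Let $k=\sum_i|I_i|$ and $b_j=\max_{|I|=j}\|Z^Ih\|_{L^{2k/j}}$, with $b_0=\sup|h|$. The $Z$ are divergence free, so integration by parts and Hölder's inequality give $b_j^2\lesssim b_{j-1}b_{j+1}$. Hence $b_j\lesssim b_0^{1-j/k}b_k^{j/k}$, and Hölder's inequality gives (9).

**Energy estimate.** Let $\gamma=1/8$, $w_I=Z^Iw$ and $z_I=Z^Iz$. Define

$$\begin{aligned}E^2=\sum_{|I|\le6}\Big[&\|\partial_sw_I\|^2+\|\nabla w_I\|^2-(1-\gamma^2)\|w_I\|^2\\&+\|\partial_\tau z_I\|^2+\|H^{1/2}z_I\|^2+\tau^{-2}\big(\|\nabla z_I\|^2-\tfrac34\|z_I\|^2\big)\Big],\end{aligned}$$

$$M=\sup_\Sigma\,\cosh\rho\,(|w|+|z|).$$

Put $Y_I=(w_I,\partial_sw_I,\nabla w_I,z_I,\partial_\tau z_I,\tau^{-1}\nabla z_I)$. By (8) and the positivity of $H$ on the range of $Q$,

$$\|Y_I\|\lesssim E\quad(|I|\le6),\qquad\cosh\rho\,|Y_I|\lesssim E\quad(|I|\le3).$$

In particular $M\lesssim E$, and (3) gives $E(1)\lesssim\varepsilon$. Suppose that on an interval $1\le\tau\le\tau_1$,

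$$M\le\varepsilon^{2/3},\qquad E\le\varepsilon^{2/3}\tau^{\gamma}.\tag{10}$$

In the orthonormal frame $(\partial_\tau,\tau^{-1}\nabla)$ we have

$$|Z^I\zeta|\lesssim\tau^{-1}|Y_I|,\qquad|\partial Z^Iu|\lesssim\tau^{-2}|Y_I|,\qquad|\partial Z^Iv|\lesssim\tau^{-3/2}|Y_I|.$$

We estimate $B(z,z)$, $B(w,z)$ and $\mathcal C(\zeta)$ by the chain rule and (9). In particular, $\|\mathcal C(\zeta)\|_6\lesssim\tau^{-3}M^2E$.

In each term containing $\partial_\mu$, at most one factor carries more than three generators, and we bound the others pointwise. This gives

$$\|B(\partial_\mu u,G\partial^\mu v)\|_6\lesssim\tau^{-7/2}E^2,\qquad\|B(\partial_\mu u,\partial^\mu u)\|_6\lesssim\tau^{-4}E^2,$$

and the bound $\tau^{-4}E^3$ for the $\mathcal D$ term. Since $E\le\tau^{1/2}$, we obtain

$$\|F\|_6+\|B(w,z)\|_6\lesssim(M+\tau^{-1/2}E)E,\qquad\|f\|_6\lesssim\tau^{-3/2}E^2.\tag{11}$$

The same count, made pointwise, gives

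$$|F|\lesssim\frac{M^2+\tau^{-1/2}E^2}{\cosh^2\rho}\lesssim\frac{\varepsilon^{4/3}}{\cosh^2\rho}.\tag{12}$$

Now differentiate $E^2$ using (6) and (7). The derivative of the explicit factor $\tau^{-2}$ contributes negatively, by (8). The $\gamma^2$ term contributes at most $\gamma E^2$ to $\partial_sE^2$. By (10) and (11),

$$\partial_sE^2\le\big[\gamma+C(M+\tau^{-1/2}E)\big]E^2\le2\gamma E^2$$

for small $\varepsilon$. Hence

$$E\lesssim\varepsilon\,\tau^{1/8}.\tag{13}$$

**The massless modes.** Let $\mathsf M_s$ denote the average over geodesic spheres of radius $s$ in $\Sigma$. For radial $w$, the product $w\sinh\rho$ obeys the one-dimensional wave equation when $F=0$. Taking spherical means therefore gives Kirchhoff's formula

$$w(s)=\partial_s\big(S_sw(0)\big)+S_s\,\partial_sw(0)+\int_0^sS_{s-s'}F(s')\,ds',\qquad S_s=\sinh s\;\mathsf M_s .$$

The operator $S_s$ is positive. On $\omega=(\cosh\rho)^{-3/2}$ it satisfies

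$$S_s\omega=\frac1{2\sinh\rho}\int_{|\rho-s|}^{\rho+s}\omega(r)\sinh r\,dr\lesssim\frac1{\cosh\rho},$$

$$\int_0^\infty S_s\omega\,ds=\frac1{\sinh\rho}\int_0^\infty\min(r,\rho)\,\omega(r)\sinh r\,dr\lesssim\frac1{\cosh\rho}.$$

By (3), (8) and (12), the data, their gradients and $F$ are all $O(\varepsilon\omega)$. Moreover,

$$|\partial_s(S_sh)|\le S_s(|h|+|\nabla h|)+e^{-s}\mathsf M_s|h|,$$

and $e^{-s}\mathsf M_s\omega\le1/\cosh\rho$ by the triangle inequality on $\Sigma$. We conclude that

$$\cosh\rho\,|w|\lesssim\varepsilon.\tag{14}$$

**The massive modes.** The first term on the right of (7) has the non-integrable coefficient $1/\tau$. As in [10], we absorb it into the mass, which here is an operator. At a fixed point of $\Sigma$, equation (7) reads

$$\partial_\tau^2z+H_uz=\tilde f,\qquad H_u=Q\big(H-2B(u,\cdot)\big)Q,\qquad\tilde f=f+\tau^{-2}(\Delta+\tfrac34)z .$$

The Laplacian is quadratic in the $Z$. Thus (8), (11) and (13) give

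$$\cosh\rho\,|\tilde f|\lesssim\varepsilon\tau^{-5/4},\qquad|\partial_\tau u|\lesssim\varepsilon\tau^{-15/8}.$$

The operator $H_u$ is symmetric in $L^2(K)$ because the cubic form is totally symmetric. Since $u$ lies in a fixed finite-dimensional space of smooth functions, $QB(u,\cdot)Q$ has norm $O(|u|)$ on every $X^j$. Expanding the power shows that $H_u^j-H^j$ and $\partial_\tau H_u^j$ map $QX^j$ to $X^{-j}$ with norms $O(|u|)$ and $O(|\partial_\tau u|)$. Consequently

$$N^2=\langle H_u^m\partial_\tau z,\partial_\tau z\rangle+\langle H_u^{m+1}z,z\rangle$$

is comparable to $\|\partial_\tau z\|_{X^m}^2+\|z\|_{X^{m+1}}^2$, and

$$\partial_\tau N^2\lesssim|\tilde f|\,N+|\partial_\tau u|\,N^2 .$$

Both coefficients are integrable in $\tau$, and $\cosh\rho\,N(1)\lesssim\varepsilon$. Gronwall's inequality yields

$$\cosh\rho\,|z|\lesssim\varepsilon.\tag{15}$$

For small $\varepsilon$, the bounds (13)–(15) strictly improve (10). They therefore hold for all $\tau\ge1$, and the solution is global. Returning to $\eta$ and including the results of subsections A and B, we have proved the general criterion.

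**Theorem 1.** *A static solution $\phi_0$ is stable if and only if (2) holds. In that case small perturbations decay throughout $\tau\ge1$:*

$$\|\eta\|_{X^m}\lesssim\frac{\varepsilon}{t},\qquad\|Q\eta\|_{X^m}\lesssim\frac{\varepsilon}{t\sqrt\tau}.$$

*If (2) fails, and $H$ has either a negative eigenvalue or a one-dimensional kernel, then $\phi_0$ is unstable against localized perturbations as well.*

## IV. Kinks and Their Energy Density

### A. The Criterion in Terms of the Period

We return to one odd field on $S^1/Z_2$, with $V(0)=0$. Now $H$ is a Dirichlet operator on $(0,L)$, where $L=\pi R$, and its lowest eigenvalue $\lambda_0$ is simple. We first recall the linear results of [2], in a form that also yields the cubic coupling.

If a kink has a node, then $\phi_0'$ solves $H\phi_0'=0$ and vanishes at two interior points. Domain monotonicity gives $\lambda_0<0$.

For a nodeless kink, which we take to be positive, let $\Phi(y,p)$ solve

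$$\Phi''=V'(\Phi),\qquad\Phi(0)=0,\qquad\Phi'(0)=p .$$

Its first positive zero is $\ell(p)=T/2$. The first integral gives $p^2=-2V(A)$, and $V'(A)<0$, so $dp/dA>0$. At that zero,

$$\Phi(\ell(p),p)=0,\qquad\Phi'(\ell(p),p)=-p.\tag{16}$$

The function $\psi=\partial_p\Phi$ solves $H\psi=0$, with $\psi(0)=0$ and $\psi'(0)=1$. Differentiating (16) at $\ell=L$ gives

$$\psi(L)=p\,\frac{d\ell}{dp},\qquad\psi'(L)=-1.$$

The independent solution $\Phi'$ vanishes only at $L/2$. By Sturm separation, $\psi$ has at most one zero in $(0,L]$. If $\psi(L)<0$, that zero is interior and $\lambda_0<0$. Otherwise $\psi>0$ inside the interval, and pairing with the positive ground state $\varphi$ gives

$$\lambda_0\int_0^L\varphi\psi\,dy=-\varphi'(L)\psi(L).$$

Thus $\lambda_0$ has the sign of $dT/dA$.

Suppose now that $dT/dA=0$, so that $\psi$ is the massless mode. The function $\xi=\partial_p^2\Phi$ satisfies $H\xi=-V'''(\phi_0)\psi^2$ and $\xi(0)=0$. A second differentiation of (16) gives $\xi(L)=p\,d^2\ell/dp^2$. Multiplying the equation for $\xi$ by $\psi$ and integrating by parts, we obtain

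$$\int_0^LV'''(\phi_0)\,\psi^3\,dy=p\,\frac{d^2\ell}{dp^2}=\frac p2\left(\frac{dA}{dp}\right)^2\frac{d^2T}{dA^2}.\tag{17}$$

The cubic coupling therefore vanishes exactly when $d^2T/dA^2$ does. Combining this with Theorem 1 gives the criterion for kinks.

**Theorem 2.** *A nontrivial static solution on $S^1/Z_2$ is stable if and only if it is nodeless and*

$$\frac{dT}{dA}>0\qquad\text{or}\qquad\frac{dT}{dA}=\frac{d^2T}{dA^2}=0 .$$

*The same condition is necessary and sufficient for stability against localized perturbations.*

### B. Stability without an Energy Minimum

Consider the trial profiles $\Phi(y\ell(p)/L,p)$, which obey the boundary conditions on $(0,L)$ and reduce to the kink at $p=p_0$. Let

$$W(p)=\int_0^\ell\Phi'^2\,dy=2\int_0^A\sqrt{p^2+2V(\phi)}\,d\phi,$$

so that $dW/dp=p\ell$. By the first integral, their energy per unit three-volume is

$$\mathcal E(p)=W-\tfrac12p^2L+\frac{W(\ell-L)^2}{2\ell L}.$$

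Hence

$$\mathcal E(p)-\mathcal E(p_0)=\int_{p_0}^pq\,\big(\ell(q)-L\big)\,dq+\frac{W(\ell-L)^2}{2\ell L}.\tag{18}$$

If $\ell-L$ vanishes to finite order $k\ge2$ at $p_0$, the first term has order $k+1$ and dominates the second. When $k$ is even, or the leading coefficient of $\ell-L$ is negative, there are profiles of lower energy arbitrarily close to the kink. For $k\ge3$ the kink is nevertheless stable, by Theorem 2. A small perturbation disperses in the three large dimensions before it can roll downhill.

## V. Examples

### A. Example 1: Mexican-Hat Potential

For $V=-\frac12\mu^2\phi^2+\frac14\lambda\phi^4$, the period is

$$T(A)=4\int_0^1\frac{d\sigma}{\sqrt{\mu^2(1-\sigma^2)-\frac12\lambda A^2(1-\sigma^4)}},$$

which has positive derivative. The nodeless kink is therefore nonlinearly stable, and all kinks with nodes are unstable.

Around $\phi=0$ we have $B=0$ for any even potential. The trivial solution is thus stable exactly when $V''(0)\ge-1/R^2$, including the massless endpoint.

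### B. Example 2: Goldstone Modes

Let $n$ odd fields have an $O(n)$-invariant potential, and embed a nodeless kink along a fixed direction. The transverse mass operator $-\partial_y^2+V'(\phi_0)/\phi_0$ has the positive zero mode $\phi_0$. It is therefore nonnegative, and there are $n-1$ Goldstone modes at every radius.

For a rotation generator $\Omega$, invariance of $V$ gives $V'''(\phi_0)(\Omega\phi_0,\cdot,\cdot)=[\Omega,H]$. This commutator has no matrix elements between zero modes, so every massless cubic coupling with a Goldstone leg vanishes. Only (17) remains. Since the one-field model is an invariant subspace of the dynamics, Theorem 2 holds unchanged for these kinks.

### C. Example 3: Degenerate Kinks of Every Order

Fix $k\ge1$ and a small $\beta\ne0$. On $|q|\le2$, define an odd increasing function $h$ by

$$h'(q)=1+\beta\sum_{j=0}^k(-1)^{k-j}\binom kj\binom{2j}j^{-1}(2q)^{2j}.$$

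Set $V(h(q))=-q^2/2$, and extend $V$ to any smooth even potential, for instance one with two degenerate global minima.

Along a static solution, $\phi'^2=p^2-q^2$. The average of $\sin^{2j}\theta$ is $4^{-j}\binom{2j}j$, so for $p<2$,

$$T=\int_0^{2\pi}h'(p\sin\theta)\,d\theta=2\pi\left[1+\beta(p^2-1)^k\right].$$

For $R=1$, the solution with $p=1$ is a nodeless kink. Theorem 2, together with (18) and the sign of $\lambda_0$, gives the following classification.

| Case | Lightest mode | Local energy minimum | Nonlinearly stable |
|---|---|---|---|
| $k=1$, $\beta>0$ | massive | yes | yes |
| $k=1$, $\beta<0$ | tachyonic | no | no |
| $k=2$ | massless | no | no |
| $k=3$, $\beta<0$ | massless | no | yes |
| $k=4$ | massless | no | yes |

In the fourth case the kink is stable even though every neighboring member of its family, placed on its own interval, has a tachyon.

## VI. Conclusions and Outlook

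The classical stability of a static scalar configuration on $\mathbb R^{1,3}\times K/\Gamma$ depends on just two pieces of information: the sign of the mass operator and the cubic coupling on its kernel. Quartic and higher interactions play no role, whatever their signs. For kinks on $S^1/Z_2$, the criterion of [2] holds at the nonlinear level when $dT/dA\ne0$, and $d^2T/dA^2$ decides every remaining case.

For several massless modes with a nonzero cubic coupling, we proved instability with data that are small in the norm (3) but have increasingly large support. We have not shown that a fixed ball suffices in that case. It would also be interesting to know how the criterion changes when gravity is dynamical, and how quickly the stable kinks of Section IV B decay quantum mechanically.

## References

[1] N. Arkani-Hamed and M. Schmaltz, Phys. Rev. D **61**, 033005 (2000); H. Georgi, A. K. Grant and G. Hailu, Phys. Rev. D **63**, 064027 (2001).

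[2] M. Toharia and M. Trodden, arXiv:0708.4008 and arXiv:0708.4005.

[3] J. Smoller and A. Wasserman, J. Differential Equations **39**, 269 (1981); R. Schaaf, *Global Solution Branches of Two Point Boundary Value Problems* (Springer, 1990).

[4] M. Toharia, M. Trodden and E. J. West, arXiv:1002.0011; S. M. Aybat and D. P. George, arXiv:1006.2827.

[5] S. Klainerman, Comm. Pure Appl. Math. **38**, 631 (1985).

[6] J. Metcalfe, C. D. Sogge and A. Stewart, arXiv:math/0411513.

[7] C. Huneau and A. Stingo, arXiv:2110.13982.

[8] S. Katayama, arXiv:0908.4137; A. D. Ionescu and B. Pausader, arXiv:1703.02846.

[9] P. G. LeFloch and Y. Ma, Comm. Math. Phys. **346**, 603 (2016).

[10] S. Dong and Z. Wyatt, arXiv:1811.10022.

[11] F. John, Manuscripta Math. **28**, 235 (1979).

[12] Y. Guo and W. A. Strauss, Comm. Pure Appl. Math. **48**, 861 (1995).

[13] V. V. Kozlov, J. Appl. Math. Mech. **46**, 454 (1982).

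[14] B. Yordanov and Q. S. Zhang, J. Funct. Anal. **231**, 361 (2006).

[15] J. Shatah, Comm. Pure Appl. Math. **38**, 685 (1985).

[16] Y. Tsutsumi, J. Math. Anal. Appl. **278**, 485 (2003).

[17] D. Tataru, Trans. Amer. Math. Soc. **353**, 795 (2001).

[18] R. S. Hamilton, J. Differential Geom. **17**, 255 (1982).
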